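\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}

\title{Perfect Codes without Channel Knowledge: The Diversity-Multiplexing
Tradeoff of the Noncoherent MIMO Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Perfect space-time codes attain the optimal diversity-multiplexing gain
(D-MG) tradeoff when the receiver knows the channel. We study the
tradeoff when neither terminal knows it. For $M$ transmit antennas, $N$
receive antennas and coherence time $T$, we determine it exactly whenever
$T\ge 2M$, and for every $M$ and $T$ when $N\le2$. It is attained by
pilots followed by a perfect code, on a number of antennas that depends
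on the rate. For all other parameters we determine it for multiplexing
gains above roughly $N/4$, and to within $N^2/4$ per block below that.
With a list of bounded size we determine it for all parameters. The
results hold over any number of blocks, for correlated Rayleigh and
Rician fading. They show that the formula on record for the noncoherent
tradeoff is not achievable when $M>N$.
\end{abstract}

\section{Introduction}
\subsection{Definition of the Noncoherent Tradeoff}

Elia, Sethuraman and Kumar \cite{ESK} extended the perfect codes of
\cite{ORBV} to every number of antennas. These codes attain the D-MG
tradeoff of \cite{ZT03} with minimum delay, provided that the channel is
given to the receiver free of charge. Over a short block, however,
learning the channel can take a large share of the time slots. One would
like to know the tradeoff with this cost included, and whether it calls
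for codes of a different kind.

The channel is
\[
Y_l=H_lX_l+Z_l,\qquad l=1,\dots,L,
\]
where $X_l\in\C^{M\times T}$, $H_l\in\C^{N\times M}$ and $T\ge2$. We use
the following conventions.
\begin{itemize}
\item \emph{Noise.} The $Z_l$ have i.i.d.\ $\mathcal{CN}(0,1)$ entries,
independent of the fading and the input.
\item \emph{Fading.} Neither terminal knows $H=(H_1,\dots,H_L)$. Its
density $f$ satisfies, for some $c>0$,
\begin{equation}\label{eq:law}
c\,\mathbf 1\{\|H\|\le c\}\le f(H)\le c^{-1}e^{-c\|H\|^2}.
\end{equation}
Norms are Frobenius norms, with squares summed over blocks. Every
Gaussian law with nonsingular covariance satisfies (\ref{eq:law}).
\item \emph{Codes.} A code $\cC$ is any finite set of equally likely
inputs on which $\|X\|^2$ has average at most $LT\rho$. Here $\rho$ is
the SNR.
\item \emph{Gains.} A family of codes has multiplexing gain $r>0$ if
$\log_\rho|\cC|\to LTr$ as $\rho\to\infty$. Its diversity gain is
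$\liminf(-\log_\rho P_e)$. The supremum of the diversity gains at $r$ is
$d^*(r)$.
\end{itemize}
Let $d_{m,N}$ be the coherent tradeoff of \cite{ZT03}. It is piecewise
linear through the points $(k,(m-k)(N-k))$, $k=0,\dots,\min(m,N)$, and is
zero afterwards.

The noncoherent problem was studied by Zheng and Tse \cite{ZT02b}. We
take the statement of their result from \cite[Sec.~III]{DKOPY}: for
i.i.d.\ Rayleigh fading, with $m^*=\min(M,N,\lfloor T/2\rfloor)$ and
$T\ge2m^*+N+1$, the tradeoff is
\begin{equation}\label{eq:old}
L\,d_{M,N}\Bigl(\frac{rT}{T-m^*}\Bigr).
\end{equation}

\subsection{New results}
\subsubsection{The tradeoff}
Throughout, $n=\min(M,\lfloor T/2\rfloor)$ and
\begin{equation}\label{eq:D}
D(r)=L\max_{1\le m\le n}d_{m,N}\Bigl(\frac{rT}{T-m}\Bigr).
\end{equation}

\begin{thm}\label{thm:main}
We have $d^*(r)=D(r)$ in each of the following cases:
\begin{enumerate}
\item $T\ge2M$, for all $N$ and $r$;
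\item $N\le2$, for all $M$, $T$ and $r$;
\item $rT\ge\lceil N/2\rceil\lfloor T/2\rfloor$, for all $M$, $N$ and
$T$.
\end{enumerate}
In every other case,
\begin{align}
D(r)\le d^*(r)&\le\max\{D(r),\,L(Nn-rT)\}\label{eq:gap}\\
&\le D(r)+L\lfloor N^2/4\rfloor.\nonumber
\end{align}
The gain $D(r)$ is always attained by an explicit code, consisting of $m$
pilots followed by $m$ rows of a perfect code, or of its multiblock
version when $L>1$.
\end{thm}

The converse covers all codes. These include unitary constellations,
superimposed pilots, and codewords whose singular values grow at
different powers of the SNR.

Let $d^*_J(r)$ be the tradeoff when the decoder may output a list of $J$
messages. Here no case is left open.

\begin{thm}\label{thm:list}
For all $M,N,T,L$ and every fixed $J\ge M+N-1$,
\[
d^*_J(r)=L\max_{1\le m\le\min(M,T-1)}d_{m,N}\Bigl(\frac{rT}{T-m}\Bigr).
\]
\end{thm}

\subsubsection{Consequences}
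\begin{cor}\label{cor}
\begin{enumerate}
\item If $M\le N$ and $T\ge\max(2M,3M-3)$, then $d^*(r)$ equals
(\ref{eq:old}).
\item If $M>N$ and $T\ge\max(2M,3N+1)$, then $d^*(r)$ is strictly smaller
than (\ref{eq:old}) for every $0<r<N(1-N/T)$.
\item For all parameters, $d^*(r)\to LNn$ as $r\to0^+$.
\item Fix $N$, $L$ and $0<r<N$, and let $T\to\infty$ with $M\ge T/2$.
Then
\[
\frac{d^*(r)}{LT}\longrightarrow
\begin{cases}
N/2-r,& r\le N/4,\\
(\sqrt N-\sqrt r)^2,& r\ge N/4.
\end{cases}
\]
\end{enumerate}
\end{cor}
\begin{IEEEproof}See Appendix~\ref{app:num}.\end{IEEEproof}

Part 1 confirms (\ref{eq:old}) under a condition on $T$ that no longer
involves $N$. Part 2 shows that (\ref{eq:old}) fails when $M>N$, however
long the block is. An antenna that contributes diversity must be paid for
with a time slot, even if it contributes no multiplexing. The limit in
part 4 is the reliability function of the infinite-bandwidth Gaussian
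channel of capacity $N$ \cite[Ch.~8]{Gal}.

\subsubsection{Summary of presented contributions}
Section~\ref{sec:ach} gives the codes. The main contribution is the
converse in Section~\ref{sec:conv}, which has two parts. The first is a
volume bound that splits an arbitrary code into power levels and shows
that mixing numbers of antennas across levels gains nothing in that
bound. The second handles codewords of rank above $T/2$. Any two such
codewords share a subspace, and a stopping-time argument turns these
intersections into a lower bound on $P_e$.

We do not determine $d^*(r)$ exactly when $N\ge3$, $T<2M$ and
$rT<\lceil N/2\rceil\lfloor T/2\rfloor$ all hold. In that range we prove
only (\ref{eq:gap}).

\section{Achieving the Tradeoff with Perfect Codes}\label{sec:ach}
\subsection{The lattice}
We use the following known fact. For all $p,L\ge1$ there is a lattice
$\Lambda$ of full real rank $2Lp^2$ in $(\C^{p\times p})^L$ such that
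\begin{equation}\label{eq:nvd}
\prod_{l=1}^L|\det A_l|\ge1\qquad\text{for all }0\ne A\in\Lambda.
\end{equation}
For $L=1$, a scaled perfect code of \cite{ESK} will do. For $L>1$, one
takes an order in a division algebra of degree $p$ over an extension of
$\mathbb Q(\imath)$ of degree $L$ \cite{Lu,EK}.

\subsection{Pilots and decoding}
Fix $m\le n$. Put $R=rT$ and $p=T-m$, so that $p\ge m$. Define $b$ by
$b^2=\rho^{R/p^2}$. The messages are the points $A\in\Lambda$ with
$\|A\|\le b$, and their number is of order $\rho^{LR}$. Let $B_l$ consist
of the first $m$ rows of $A_l/b$. The first $m$ antennas send
\begin{equation}\label{eq:code}
X_l=\sqrt\rho\,[\,I_m\ \ B_l\,],
\end{equation}
and the others are silent. Every codeword has
$\|X\|^2\le(Lm+1)\rho\le LT\rho$.

Split the output as $Y_l=[Y_l'\ Y_l'']$, where $Y_l'$ has $m$ columns.
The decoder minimizes
\begin{equation}\label{eq:metric}
\sum_l\|Y_l''-Y_l'B_l\|^2.
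\end{equation}
This is the coherent decoder with $Y_l'$ in place of the channel. Let
$\bar H_l$ be the first $m$ columns of $H_l$, and put
\[
I(H)=\sum_l\log_\rho\det(I+\rho\bar H_l\bar H_l^\dag).
\]

\begin{prop}\label{prop:ach}
For every fading law, every $\epsilon>0$ and all large $\rho$, this code
satisfies
\[
P_e\le\Pr\{I(H)<L(R/p+\epsilon)\}+\exp(-\rho^{\epsilon/2p}).
\]
Under (\ref{eq:law}) its diversity gain is at least $L\,d_{m,N}(R/p)$.
\end{prop}
\begin{IEEEproof}See Appendix~\ref{app:ach}.\end{IEEEproof}

Choosing the best $m$ gives $d^*(r)\ge D(r)$.

\section{Bounds That Hold for Every Code}\label{sec:conv}
We write $x\lesssim y$ if $x\le Cy$ for a constant $C$ depending only on
$M,N,T,L,J$ and $c$. We write $x\asymp y$ if also $y\lesssim x$.

\subsection{The profile of a code}
At least half of the codewords satisfy $\|X\|^2\le2LT\rho$, and we keep
only those. From here on we replace $\rho$ by the least power of $4$
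exceeding $1+2LT\rho$. This changes no exponent.

For a codeword $X$, let $v_{l,1},\dots,v_{l,T}$ be orthonormal
eigenvectors of $I+X_l^\dag X_l$, in order of decreasing eigenvalue. Round
the square root of the $i$th eigenvalue down to a power of two
$\sigma_{l,i}$, and write $\sigma_{l,i}^2=\rho^{\lambda_{l,i}}$. The
\emph{profile} of $X$ is the function
\[
m(l,t)=\#\{i:\lambda_{l,i}>t\},\qquad 0\le t<1.
\]
It counts the directions that are active at power level $\rho^t$. It is
nonincreasing in $t$ and at most $\min(M,T)$. We abbreviate
$\sum_l\int_0^1 dt$ to $\int$.

There are only $(\log\rho)^{O(1)}$ profiles. So some subcode $\cC'$ has a
single profile and $|\cC'|\ge|\cC|\rho^{-o(1)}$. A decoder for $\cC$ is
also a decoder for $\cC'$, and
\begin{equation}\label{eq:sub}
P_e(\cC)\ge\frac{|\cC'|}{|\cC|}\,P_e(\cC').
\end{equation}
It therefore suffices to treat codes with a single profile. Put
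\[
S_X(a)=\{Y:\|Y_lv_{l,i}\|\le a\sigma_{l,i}\text{ for all }l,i\}.
\]

\begin{lem}\label{lem:overlap}
There is a constant $a>0$ with the following property. Let $\cC$ have
profile $m$, and let $F(Y)=\#\{X\in\cC:Y\in S_X(2a)\}$. Then every
decoder with lists of size $J$ has
\[
P_e\gtrsim|\cC|^{-1}\rho^{-N\int m}\int(F(Y)-J)^+\,dY.
\]
\end{lem}
\begin{IEEEproof}See Appendix~\ref{app:vol}.\end{IEEEproof}

\subsection{The volume bound}
For $0\le m\le T$ and $s\ge0$ define
\begin{align*}
f_m(k,s)&=(m-k)(N-k)+sk(T-m),\\
e_m(s)&=\min\{f_m(k,s):k=0,\dots,\min(m,N)\},\\
D_m(R)&=\sup_{s\ge0}\,[e_m(s)-sR].
\end{align*}
Since $d_{m,N}$ is convex, $D_m(R)=d_{m,N}(R/(T-m))$ for $0<m<T$. Also
$D_0=D_T=0$. Taking $k=0$ and $k=\min(m,N)$ gives
\begin{equation}\label{eq:triv}
e_m(s)\le Nm,\qquad e_m(s)\le sN(T-m).
\end{equation}

\begin{prop}\label{prop:vol}
There is a constant $C_0\ge1$ such that, if $\cC$ has profile $m$ and
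$|\cC|\ge C_0\rho^{Q}$ with $Q\ge0$, then $P_e\gtrsim\rho^{-\Phi(Q)}$ for
lists of size $J$, where
\[
\Phi(Q)=\sup_{s\ge0}\Bigl[\int e_m(s)-sQ\Bigr].
\]
\end{prop}
\begin{IEEEproof}See Appendix~\ref{app:vol}.\end{IEEEproof}

For fixed $s$, the bracket is an integral over levels. It is largest when
one value of $m$ is used at every level. Exchanging the supremum and the
maximum gives
\begin{equation}\label{eq:pure}
\Phi(LR)\le L\max_{m\le\min(M,T)}D_m(R).
\end{equation}

\subsection{The intersection bound}
The volume bound is too weak at low rates when $M>T/2$, because it does
not see that subspaces of dimension above $T/2$ must meet. Let $\cB$ be
the set of levels $(l,t)$ at which $m>T/2$, and put
\[
U=\int_{\cB^c}m,\qquad V=\int_{\cB}(T-m).
\]

\begin{prop}\label{prop:int}
If $\cC$ has profile $m$ and $2\le|\cC|\le\rho^{NV}$, then for $J=1$,
\[
P_e\gtrsim\frac{|\cC|\,\rho^{-N(U+V)}}{\log\rho}.
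\]
\end{prop}
\begin{IEEEproof}See Appendix~\ref{app:int}.\end{IEEEproof}

A single pair of codewords already gives the factor $\rho^{-N(U+V)}$. The
content of the proposition is the factor $|\cC|$, which holds however the
pairwise error events cluster.

\subsection{Combining the bounds}
\begin{lem}\label{lem:num}
Let $T<2M$ and $T/2<m\le T$.
\begin{enumerate}
\item For $0\le s\le1$ we have $e_m(s)\le e_{T-m}(s)$.
\item For $R\ge\lceil N/2\rceil n$ we have
$D_m(R)\le\max_{m'\le n}D_{m'}(R)$.
\item If $N=2$, $T=2n$ and $1\le s\le1+1/n$, then $e_m(s)\le e_n(s)$.
\end{enumerate}
\end{lem}
\begin{IEEEproof}See Appendix~\ref{app:num}.\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorems \ref{thm:main} and \ref{thm:list}]
Achievability is Proposition~\ref{prop:ach} for Theorem~\ref{thm:main},
and is proved in Appendix~\ref{app:ach} for Theorem~\ref{thm:list}.

For the converse, pass to a subcode $\cC'$ with a single profile, and
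define $R$ by $|\cC'|=C_0\rho^{LR}$. Then $R\to rT$. The profile may vary
with $\rho$, but all our bounds are uniform in it. By
Proposition~\ref{prop:vol}, (\ref{eq:sub}), (\ref{eq:pure}) and the
continuity of $D_m$,
\[
d^*_J(r)\le L\max_{m\le\min(M,T)}D_m(rT)
\]
for every fixed $J$. This proves Theorem~\ref{thm:list} and case 1 of
Theorem~\ref{thm:main}. With Lemma~\ref{lem:num}(2) it proves case 3.

Now let $T<2M$ and $J=1$, so that $n=\lfloor T/2\rfloor$. Put
$s_0=1+1/n$ if $N=2$ and $T$ is even, and $s_0=1$ otherwise. We claim
that $P_e\ge\rho^{-E-o(1)}$, where
\begin{equation}\label{eq:E}
E=\max\bigl\{L\max_{m\le n}D_m(R),\ NU+s_0(NV-LR)\bigr\}.
\end{equation}

Suppose first that $LR\le NV$. Apply Proposition~\ref{prop:int} to
$\lfloor\rho^{LR}\rfloor$ of the codewords and use (\ref{eq:sub}). The
resulting exponent $NU+(NV-LR)$ is at most $E$.

Suppose next that $LR>NV$. We bound the terms of $\Phi(LR)$. For
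$s\le s_0$, parts 1 and 3 of Lemma~\ref{lem:num} give
$e_m(s)\le\max_{m'\le n}e_{m'}(s)$ at every level. So the term is at most
the first entry in (\ref{eq:E}). For $s\ge s_0$, use the first inequality
of (\ref{eq:triv}) on $\cB^c$ and the second on $\cB$. The term is then
at most $NU+s(NV-LR)$, which is at most the second entry. This proves the
claim.

On $\cB^c$ we have $m\le n$. On $\cB$ we have $s_0(T-m)\le n$, because
$T-m\le n$ always and $T-m\le n-1$ when $T$ is even. Hence the second
entry in (\ref{eq:E}) is at most $L(Nn-s_0R)$. This gives the upper bound
in (\ref{eq:gap}).

Finally, $D_n(R)\ge e_n(s_0)-s_0R$, and
\[
f_n(k,1)=Nn-k(N-k)+k(T-2n).
\]
So $e_n(1)\ge Nn-\lfloor N^2/4\rfloor$, which gives the last inequality
after (\ref{eq:gap}). If $N=1$, or if $N=2$ and $T$ is odd, the same
formula gives $e_n(1)=Nn$. If $N=2$ and $T=2n$, then $f_n(k,s_0)$ equals
$2n$, $2n$, $2n+2$ for $k=0,1,2$. Thus $e_n(s_0)=Nn$ whenever $N\le2$.
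Then $Nn-s_0R\le D_n(R)$, and case 2 follows.
\end{IEEEproof}

\section{Related Developments}
The noncoherent block-fading model and its unitary constellations are due
to Marzetta and Hochwald \cite{MH,HM}. The endpoint of the tradeoff at
diversity zero, $r=m^*(1-m^*/T)$, is the degrees-of-freedom result of
\cite{ZT02a}, extended to generic fading in \cite{NYG}. The cost of
training was analyzed in \cite{HH}. The closest earlier work on the
tradeoff itself is \cite{ZT02b}. Apart from the removal of Rayleigh
assumptions, Corollary~\ref{cor}(1) is credited to that paper in the
range $T\ge2M+N+1$.

The code (\ref{eq:code}) is assembled from known parts. Placing pilots in
front of a coherent code to obtain full diversity is the method of
\cite{DBV}. Row deletion and approximate universality come from
\cite{EKPKL,TV,ESK}. The determinant estimate in Appendix~\ref{app:ach}
follows \cite{OE}, and the list-decoding estimate is the classical
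random-coding one \cite{Gal}.

In the converse, Proposition~\ref{prop:vol} is a sphere-packing bound
that builds on the eigenvalue calculus of \cite{ZT03}. Its bookkeeping by
levels parallels the counting of submodules for channels over chain rings
\cite{FNKS}. Proposition~\ref{prop:int} plays the part of the
straight-line bound of \cite{SGB}. Its proof uses the stopping time of
the Calder\'on--Zygmund decomposition \cite{Stein}.

\section{Examples}
In these examples $L=1$.

\begin{ex}
Let $(M,N,T)=(2,1,4)$. Then
\[
d^*(r)=\max\{2-4r,\ 1-4r/3,\ 0\}.
\]
At $r=1/2$ the diversity gain is $1/3$, while (\ref{eq:old}) gives $2/3$.
\end{ex}

\begin{ex}
Let $N=2$, $T=8$ and $M\ge4$. The tradeoff is piecewise linear through
\[
(0,8),\ (\tfrac12,3),\ (\tfrac57,\tfrac{12}7),\
(\tfrac{15}{14},\tfrac47),\ (\tfrac32,0).
\]
The optimal code uses four antennas for $r\le5/7$, three for
$5/7\le r\le15/14$, and two afterwards. Antennas beyond the fourth do not
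help. For $M=4$ and $r=3/4$ the diversity gain is $8/5$, while
(\ref{eq:old}) gives $3$.
\end{ex}

\begin{ex}
Let $(M,N,T)=(4,4,8)$ and $r=3/2$. Four antennas give diversity gain $1$.
Three antennas give $6/5$, which is optimal. So it can pay to switch off
an antenna at intermediate rates, even when all antennas are needed at
both ends of the curve.
\end{ex}

\section{Conclusion}
When the coherence time is at least twice the number of transmit
antennas, or there are at most two receive antennas, no noncoherent
scheme has a better D-MG tradeoff than pilots followed by a perfect code.
The only design choice is the number of active antennas, given by
(\ref{eq:D}). For other parameters the same scheme is optimal above a
multiplexing gain of about $N/4$. Below that it loses at most $N^2/4$ per
block, and whether it loses anything there remains open.

\appendices

\section{Proofs of Achievability}\label{app:ach}
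We use the outage exponent of \cite{ZT03}. For i.i.d.\ Rayleigh fading
and $y\ge0$,
\begin{equation}\label{eq:out}
\Pr\{I(H)\le Ly\}\le\rho^{-L\,d_{m,N}(y)+o(1)}.
\end{equation}
The upper bound in (\ref{eq:law}) makes $f$ at most a constant multiple
of an i.i.d.\ Gaussian density. So (\ref{eq:out}) holds under
(\ref{eq:law}) as well.

\paragraph{Proposition \ref{prop:ach}}
Suppose $B$ is sent. For any candidate $B'$,
\[
Y_l''-Y_l'B_l'=\sqrt\rho\,\bar H_l(B_l-B_l')+(Z_l''-Z_l'B_l').
\]
Since $\|B'\|\le1$, the last term has total norm at most $\sqrt2\|Z\|$.
Hence a candidate whose metric (\ref{eq:metric}) is no larger than that
of $B$ satisfies
\begin{equation}\label{eq:err}
\rho\sum_l\|\bar H_l(B_l-B_l')\|^2\le8\|Z\|^2.
\end{equation}

Let $\Delta=(A-A')/b$ for distinct messages $A,A'$. Then
$\|\Delta\|^2\le4$, and (\ref{eq:nvd}) gives
$\prod_l|\det\Delta_l|^2\ge\rho^{-LR/p}$. Pad $\bar H_l$ with zero
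columns to an $N\times p$ matrix $\tilde H_l$, and put
$G_l=(I+\rho\tilde H_l^\dag\tilde H_l)^{1/2}$. Apply the AM--GM
inequality to the $Lp$ squared singular values of the matrices
$G_l\Delta_l$. It gives
\[
4+\rho\sum_l\|\tilde H_l\Delta_l\|^2\ge\sum_l\|G_l\Delta_l\|^2
\ge\rho^{(I(H)-LR/p)/Lp}.
\]
Here $\tilde H_l\Delta_l=\bar H_l(B_l-B_l')$. If
$I(H)\ge L(R/p+\epsilon)$, an error therefore requires
$8\|Z\|^2\ge\rho^{\epsilon/p}-4$. The Gaussian tail bound gives the first
assertion. The second follows from (\ref{eq:out}) on letting
$\epsilon\to0$.

\paragraph{Achievability in Theorem \ref{thm:list}}
Let $1\le m\le\min(M,T-1)$ and $p=T-m$. Use (\ref{eq:code}) with
$\lceil\rho^{LR}\rceil$ independent points $B$, uniform in the unit ball
of $(\C^{m\times p})^L$. Output the $J$ candidates of least metric.

The event $\|Z\|^2>\rho^\epsilon$ has probability smaller than any power
of $\rho$. Outside it, (\ref{eq:err}) confines a successful competitor to
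\[
\sum_l\|(I+\rho\bar H_l^\dag\bar H_l)^{1/2}(B_l-B_l')\|^2
\lesssim\rho^\epsilon.
\]
This set has volume $\lesssim\rho^{Lmp\epsilon-pI(H)}$. An error needs
$J$ successful competitors. With $R_\epsilon=R+mp\epsilon$, its
probability given $H$ is thus $\lesssim\rho^{-J(pI(H)-LR_\epsilon)^+}$.

Split the range of $I(H)$ into short intervals and apply (\ref{eq:out}).
The average error probability has exponent at least
\[
L\min_{y\ge0}\bigl[d_{m,N}(y)+J(py-R_\epsilon)^+\bigr].
\]
The slopes of $d_{m,N}$ have modulus at most $m+N-1\le Jp$, so this
equals $L\,d_{m,N}(R_\epsilon/p)$. Some code is at least as good as the
average. Let $\epsilon\to0$ and maximize over $m$.

\section{Proof of the Volume Bound}\label{app:vol}
\paragraph{Lemma \ref{lem:overlap}}
Write $Y_l=[H_l\ Z_l]K_l$, where $K_l$ is $X_l$ stacked on $I_T$. Then
$K_l^\dag K_l=I+X_l^\dag X_l$. Let $\gamma_{l,i}^2$ be its eigenvalues,
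so that $\sigma_{l,i}\le\gamma_{l,i}<2\sigma_{l,i}$.

For each $l$ the vectors $K_lv_{l,i}/\gamma_{l,i}$ are orthonormal. So
the entries of the vectors $Y_lv_{l,i}/\gamma_{l,i}$ are some of the
coordinates of $(H,Z)$ in an orthonormal basis. The density of $(H,Z)$ is
bounded below on the ball of radius $c$. Integrating out the other
coordinates shows that their joint density is bounded below on the ball
of radius $c/2$.

Take $a=c/(4\sqrt{LT})$. Given $X$, the density of $Y$ on $S_X(2a)$ is
then
\[
\gtrsim\prod_{l,i}\gamma_{l,i}^{-2N}\asymp\rho^{-N\int m}.
\]
At the output $Y$, at least $(F(Y)-J)^+$ of the codewords with
$Y\in S_X(2a)$ are missing from the list. Integrating over $Y$ proves the
lemma.

\paragraph{A bound for each rank function}
Call an integer-valued function $k(l,t)$ \emph{admissible} if it is
nonincreasing in $t$ and $0\le k\le\min(m,N)$. We show that, for a
suitable $C_0$ and every admissible $k$,
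\begin{equation}\label{eq:rank}
|\cC|\ge C_0\rho^{\int k(T-m)}\ \Longrightarrow\
P_e\gtrsim\rho^{-\int(m-k)(N-k)}.
\end{equation}
Let $\mu_{l,i}$ be the length of $\{t:k(l,t)\ge i\}$. Then $\mu_{l,i}$ is
nonincreasing in $i$, and $\mu_{l,i}\le\lambda_{l,i}$. Let $\mathcal Y$
be the set of outputs for which the $i$th largest squared singular value
of $Y_l$ is at most $a^2T\rho^{\mu_{l,i}}$, for all $l$ and $i$.

In terms of the squared singular values $x_1\ge x_2\ge\cdots$, Lebesgue
measure on $\C^{N\times T}$ has density proportional to
\[
\prod_ix_i^{|N-T|}\prod_{i<j}(x_i-x_j)^2\le\prod_ix_i^{N+T-2i}.
\]
Since $\sum_{i\le k}(N+T+1-2i)=k(N+T-k)$, integration gives
\begin{equation}\label{eq:volY}
\operatorname{vol}\mathcal Y\lesssim\rho^{\int k(N+T-k)}.
\end{equation}

Next we bound $\operatorname{vol}(S_X(a)\cap\mathcal Y)$ from below. Work
in one block and drop the index $l$. Choose the vectors $y_j=Yv_j\in\C^N$
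in turn, for $j=1,\dots,T$. Let $q_1,q_2,\dots$ be their Gram--Schmidt
vectors, which are defined almost everywhere. Impose two conditions.
\begin{itemize}
\item For $i<j$ and $i\le N$, the component of $y_j$ along $q_i$ has
squared modulus at most $(a^2/N)\rho^{\min(\mu_i,\lambda_j)}$.
\item For $j\le N$, the component of $y_j$ orthogonal to
$q_1,\dots,q_{j-1}$ has squared norm at most $(a^2/N)\rho^{\mu_j}$.
\end{itemize}
Then $\|y_j\|\le a\sigma_j$. In the bases $(q_i)$ and $(v_j)$, the $i$th
row of $Y$ has squared norm at most $(a^2T/N)\rho^{\mu_i}$. Deleting the
first $i-1$ rows shows that $x_i\le a^2T\rho^{\mu_i}$. So these matrices
lie in $S_X(a)\cap\mathcal Y$.

By Fubini's theorem their volume is $\asymp\rho^\omega$, where
\[
\omega=\sum_j\sum_{i<j,\,i\le N}\min(\mu_i,\lambda_j)
+\sum_{j\le N}(N-j+1)\mu_j.
\]
Level $t$ contributes $\sum_{i\le k}[(m-i)+(N-i+1)]=k(N+m-k)$ to
$\omega$. Multiplying over the blocks,
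\begin{equation}\label{eq:volS}
\operatorname{vol}(S_X(a)\cap\mathcal Y)\gtrsim\rho^{\int k(N+m-k)}.
\end{equation}

If $C_0$ is large, the hypothesis of (\ref{eq:rank}) together with
(\ref{eq:volY}) and (\ref{eq:volS}) gives
$\int_{\mathcal Y}F\,dY\ge2J\operatorname{vol}\mathcal Y$. Hence
\[
\int(F-J)^+dY\ge\frac12\int_{\mathcal Y}F\,dY
\gtrsim|\cC|\,\rho^{\int k(N+m-k)}.
\]
Now (\ref{eq:rank}) follows from Lemma~\ref{lem:overlap} and the identity
$Nm-k(N+m-k)=(m-k)(N-k)$.

\paragraph{Choice of the rank function}
Let $k_s^-(m)$ and $k_s^+(m)$ be the least and greatest minimizers in the
definition of $e_m(s)$. The increment
\begin{equation}\label{eq:inc}
f_m(k+1,s)-f_m(k,s)=s(T-m)-(m+N-1-2k)
\end{equation}
increases with $k$ and decreases with $m$. The range of $k$ grows with
$m$. So both minimizers are nondecreasing in $m$. It follows that, for
every $\theta\in[0,1]$, the function equal to $k_s^+(m(l,t))$ for
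$t<\theta$ and to $k_s^-(m(l,t))$ for $t\ge\theta$ is admissible.

The function $\psi(s)=\int e_m(s)$ is concave, piecewise linear and
eventually constant. So $\psi(s)-sQ$ attains its supremum at some $s$.
The right derivative of $\psi$ there is $\int k_s^-(T-m)$. If $s>0$, the
left derivative is $\int k_s^+(T-m)$.

If $s=0$, then $k=k_0^-$ has $\int k(T-m)\le Q$ and
$\int(m-k)(N-k)=0=\Phi(Q)$. If $s>0$, then $Q$ lies between the two
derivatives. Some $\theta$ therefore gives $\int k(T-m)=Q$, and then
\[
\int(m-k)(N-k)=\psi(s)-sQ=\Phi(Q).
\]
In both cases (\ref{eq:rank}) proves Proposition~\ref{prop:vol}.

\section{Proof of the Intersection Bound}\label{app:int}
In block $l$, the set $\cB$ is an interval $[0,\tau_l)$, where
$\tau_l=\lambda_{l,\lfloor T/2\rfloor+1}$. Put
$\theta_l=\rho^{\tau_l/2}$, which is a power of two, and
$\tilde\sigma_{l,i}=\min(\sigma_{l,i},\theta_l)$. Define
$\tilde S_X\subset S_X(a)$ in the same way as $S_X(a)$, with
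$\tilde\sigma$ in place of $\sigma$.

\paragraph{Cells}
Let $2^{h_*}=\max_l\theta_l$. Since $V>0$, we have
$1\le h_*\lesssim\log\rho$. For $h=0,\dots,h_*$ put
$\delta_l=\min(2^h,\theta_l)$. A \emph{cell of order $h$} is a product
over $l$ of half-open grid cubes of side $\eta\delta_l$ in
$\C^{N\times T}$. The constant $\eta$ is chosen so that cells of order
$0$ have diameter at most $a$. Each cell of order $h<h_*$ lies in a
unique cell of order $h+1$, its parent.

For a given order $h$, define $z$ by $\rho^{z}=4^h$. Write $\int_<$ and
$\int_>$ for the integrals over the parts of $\cB$ where $t<z$ and
$t\ge z$. A cell of order $h$ has volume $\asymp\rho^{N\int_<T}$.

\paragraph{A measure for each pair}
Let $X\ne X'$, and work in block $l$. For $t<\tau_l$, the spans of the
first $m(l,t)$ eigenvectors of the two codewords meet in dimension at
least $g(t)=2m(l,t)-T$. These intersections grow as $t$ decreases. So
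there is an orthonormal basis $q_{l,1},\dots,q_{l,T}$ whose first $g(t)$
vectors lie in the intersection at level $t$, for every $t<\tau_l$.

Let $\nu_{l,i}$ be the length of $\{t<\tau_l:g(t)\ge i\}$. If
$\lambda_{l,j}<\nu_{l,i}$, then $q_{l,i}$ is orthogonal to the $j$th
eigenvector of each codeword. Also $\nu_{l,i}\le\tau_l$. Hence the set
\[
\{Y:\|Y_lq_{l,i}\|\le(a/T)\rho^{\nu_{l,i}/2}\text{ for all }l,i\}
\]
lies in $\tilde S_X\cap\tilde S_{X'}$. Let $\pi_{X,X'}$ be the uniform
probability measure on this set.

Under $\pi_{X,X'}$ the vectors $Y_lq_{l,i}$ are independent and uniform
in balls of $\C^N$. A cell $K$ of order $h$ confines each of them to a
ball of radius $\lesssim\delta_l$. Therefore
\begin{equation}\label{eq:frost}
\pi_{X,X'}(K)\lesssim\rho^{-N\sum_{l,i}(\nu_{l,i}-z)^+}
=\rho^{-N\int_>(2m-T)}.
\end{equation}

\paragraph{Crowded cells}
Let $w(K)$ be the number of codewords $X$ for which $\tilde S_X$ meets
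$K$. Call a cell of order $0$ \emph{crowded} if $w(K)\ge2$. Call a cell
of order $h\ge1$ crowded if
\[
w(K)>C_1\rho^{N\int_<(T-m)},
\]
where $C_1\ge1$ is a large constant. Let $K^+$ be $K$ enlarged by
distance $a\sqrt T\delta_l$ in block $l$. Then
$\operatorname{vol}K^+\asymp\operatorname{vol}K$, and the sets $K^+$ of a
given order have bounded overlap. We claim that every crowded cell
satisfies
\begin{equation}\label{eq:crowd}
\int_{K^+}(F-1)^+dY\ge\operatorname{vol}K.
\end{equation}

At order $0$, if $\tilde S_X$ meets $K$ then $K\subset S_X(2a)$. So
$F\ge2$ on $K$, and (\ref{eq:crowd}) holds. At order $h\ge1$, suppose
that $Y^0\in\tilde S_X\cap K$. The set of $Y$ with
\[
\|(Y_l-Y_l^0)v_{l,i}\|\le a\min(\delta_l,\tilde\sigma_{l,i})
\quad\text{for all }l,i
\]
lies in $S_X(2a)\cap K^+$ and has volume $\asymp\rho^{N\int_<m}$. Thus
$\int_{K^+}F\,dY\gtrsim w(K)\rho^{N\int_<m}$. For large $C_1$ this gives
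$\int_{K^+}F\,dY\ge2\operatorname{vol}K^+$, and (\ref{eq:crowd}) follows.

\paragraph{The stopping time}
No cell of order $h_*$ is crowded, because $|\cC|\le\rho^{NV}$. Call a
crowded cell \emph{maximal} if no cell of higher order containing it is
crowded. Let $W_h$ be the number of maximal cells of order $h$.

The parent of a maximal cell $K$ is not crowded. The thresholds of
consecutive orders differ by a bounded factor. Hence
\begin{equation}\label{eq:stop}
w(K)\lesssim\rho^{N\int_<(T-m)}.
\end{equation}

Every point of $\tilde S_X\cap\tilde S_{X'}$ lies in a crowded cell of
order $0$, and hence in a maximal cell. So the maximal cells carry all of
the mass of each $\pi_{X,X'}$. At most $w(K)^2$ ordered pairs give mass
to a cell $K$. Summing over pairs, and using (\ref{eq:frost}) and
(\ref{eq:stop}),
\[
|\cC|(|\cC|-1)\lesssim\sum_{h<h_*}W_h\,
\rho^{2N\int_<(T-m)-N\int_>(2m-T)}.
\]
Some order $h$ contributes at least a fraction $1/h_*$ of this sum. For
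that order, (\ref{eq:crowd}) and bounded overlap give
\[
\int(F-1)^+dY\gtrsim W_h\,\rho^{N\int_<T}
\gtrsim\frac{|\cC|^2}{\log\rho}\,\rho^{N\int_{\cB}(2m-T)}.
\]
The last expression does not depend on $h$. Since
$\int m-\int_{\cB}(2m-T)=U+V$, Lemma~\ref{lem:overlap} proves
Proposition~\ref{prop:int}.

\section{Proofs of Lemma \ref{lem:num} and Corollary \ref{cor}}
\label{app:num}
\paragraph{Lemma \ref{lem:num}(1)}
We allow $m=T/2$ here. Put $m'=T-m$ and $x=m-m'\ge0$, and let $j$
minimize $f_{m'}(\cdot,s)$. If $j+x\le N$, then
\[
f_m(j+x,s)-f_{m'}(j,s)=-(1-s)\,x\,(m'-j)\le0.
\]
Otherwise $m\ge m'+N-j$. Using $s\le1$ and (\ref{eq:triv}),
\begin{align*}
f_{m'}(j,s)&\ge s(m'-j)(N-j)+sj(m'+N-j)\\
&=sNm'\ge e_m(s).
\end{align*}

\paragraph{Lemma \ref{lem:num}(2)}
Put $\kappa=\lceil N/2\rceil$ and $m_0=T-n\le m$. If $\kappa>m_0$, then
$R\ge m_0n\ge m(T-m)$, and so $D_m(R)=0$.

Let $\kappa\le m_0$. The terms of $D_m(R)$ with $s\le1$ are covered by
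part 1. For $s\ge1$, the coefficient of $m$ in $f_m(\kappa,s)$ is
$N-\kappa-s\kappa\le0$. Since $R\ge\kappa n$,
\[
e_m(s)-sR\le f_{m_0}(\kappa,s)-sR\le f_{m_0}(\kappa,1)-R.
\]
By (\ref{eq:inc}) and $m_0-n\in\{0,1\}$, the integer $\kappa$ minimizes
$f_{m_0}(\cdot,1)$. By part 1 the right side is therefore at most
$e_n(1)-R\le D_n(R)$.

\paragraph{Lemma \ref{lem:num}(3)}
By (\ref{eq:triv}), $e_m(s)\le2s(n-1)$. For $1\le s\le1+1/n$ this is at
most each of $2n$, $n-1+sn$ and $2sn$. These are the values of $f_n(k,s)$
for $k=0,1,2$.

\paragraph{Corollary \ref{cor}(1)}
By Theorem~\ref{thm:main} it suffices to show that $e_m\le e_{m+1}$ when
$m+1\le N$ and $T\ge\max(2m+2,3m)$. Let $k$ minimize $f_{m+1}(\cdot,s)$.
If $k=0$, then $f_m(0,s)\le f_{m+1}(0,s)$. If $k=m+1$, then
$f_m(m,s)\le f_{m+1}(m+1,s)$, because $T\ge2m+1$. For $1\le k\le m$,
\begin{multline*}
f_m(k,s)+f_m(k-1,s)-2f_{m+1}(k,s)\\
=(m+1-N)+s(m+2k-T)\le0.
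\end{multline*}
In each case $e_m(s)\le e_{m+1}(s)$.

\paragraph{Corollary \ref{cor}(2)}
Here $m^*=N$. By the previous paragraph, the maximum in (\ref{eq:D}) is
attained at some $m\ge N$. Put $y=rT/(T-N)<N$. For $m=N$ we have
$d_{N,N}(y)<d_{M,N}(y)$. For $N<m\le M$ we have $d_{m,N}\le d_{M,N}$ and
$rT/(T-m)>y$, and $d_{M,N}$ is strictly decreasing on $[0,N]$.

\paragraph{Corollary \ref{cor}(3) and (4)}
Part 3 holds because $D(r)$ and $L(Nn-rT)$ both tend to $LNn$. For part
4, note that $d_{m,N}(y)=m(N-y)^++O(N^2)$, uniformly in $m$ and $y$. By
Theorem~\ref{thm:main}, $d^*(r)/LT$ therefore tends to
\[
\max_{0\le\alpha\le1/2}\alpha\Bigl(N-\frac r{1-\alpha}\Bigr).
\]
The maximum is attained at $\alpha=\min(1/2,\,1-\sqrt{r/N})$, which gives
the stated limit.

\end{document}
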